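\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Do}{\mathrm D}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,d}

\begin{document}

\title[Interpolation for filtrations and Markov semigroups]{Complex interpolation with Dirichlet boundary conditions for filtrations and Markov semigroups}
\author{Claude}
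\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an interpolation theorem with Dirichlet boundary conditions in any UMD space that carries a group of isometries and a compatible unconditional nest of projections. It contains both the theorem for Sobolev spaces on the half line and Kato's theorem on fractional powers of accretive operators. The proof rests on a multiplier theorem, a special case of which says that conditioning on a filtration preserves Bessel potential regularity in time. As an application we describe the fractional domains of Markov generators on $L^p(S;X)$ by increments along sample paths, and we determine exactly for which $X$, $p$ and $\theta$ Kato's identity holds for all Markov processes. We also describe the effect of a Dirichlet condition on an arbitrary open set for every order $\theta\neq 1/p$.
\end{abstract}

\maketitle

\section{Introduction}

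In its most concrete form, our result reads as follows. Let $(\xi_t)$ be a Markov process on a measure space $(S,\mu)$, where $\mu$ is invariant or merely excessive. Let $-A$ be its generator on $L^p(S;X)$, where $1<p<\infty$ and $X$ is a UMD space, and let $q_X$ be the infimum of the cotypes of $X$. For $0<\theta<1/\max\{p,q_X\}$ we show that
\[
[L^p(S;X),\Do(A)]_\theta=\Do(A^\theta)
=\Big\{u:\ \sup_K\Big\|\sum_{k=0}^K\eps_k2^{k\theta}\big(u(\xi_{2^{-k}})-u(\xi_0)\big)\Big\|_{L^p}<\infty\Big\},
\]
where the $\eps_k$ are independent signs (Theorem \ref{thm:markov}). Thus $u$ has $\theta$ derivatives with respect to $A$ exactly when it has $\theta$ derivatives along the sample paths. No symmetry, analyticity or kernel estimate is assumed, and the constants do not depend on the process. Path regularity does not depend on the direction of time, so the generator $-A^\sharp$ of the reversed process satisfies
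\begin{equation}\label{eq:kato}
\Do(A^\theta)=\Do((A^\sharp)^\theta).
\end{equation}
This identity holds for all Markov processes \emph{if and only if} $X$ is UMD and $\theta<1/\max\{p,q_X\}$ (Theorem \ref{thm:sharp}).

Two known results have the form \eqref{eq:kato}. Kato \cite{Kato} proved it for $\theta<1/2$ when $A$ is maximal accretive on a Hilbert space and $A^\sharp=A^*$. Lindemulder, Meyries and Veraar \cite{LMV} proved it for $\theta<1/p$ when $A=-d/dt$ on $L^p(\R_+;X)$, also with power weights. They obtained it by computing $[L^p(\R_+;X),W^{1,p}_0(\R_+;X)]_\theta$ for $\theta\neq1/p$, which extends work of Seeley \cite{Se} and Grisvard \cite{Gr}. For scalar Markov semigroups, Stein interpolation from Kato's theorem gives \eqref{eq:kato} for $\theta<\min\{1/p,1/p'\}$. That argument does not identify the spaces, and it is not available for a general UMD space.

Our main theorem, Theorem \ref{thm:main}, contains Kato's theorem and the unweighted theorem of \cite{LMV}, together with the case $\theta=1/p$ left out there. Translations are replaced by a group of isometries of a UMD space, and $\one_{\R_+}$ by a projection $P$ whose translates form an unconditional nest. The critical value $1/p$ becomes an interval $[1/q,1/r]$, determined by lower and upper estimates for the nest. Below this interval the boundary condition disappears under interpolation, and above it the condition survives as the vanishing of a trace. For a filtration, $q$ and $r$ are a cotype and a type of $L^p(X)$, and the trace of a semimartingale records its martingale part (Theorem \ref{thm:semi}).

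The central step is that $P$ is bounded on the Bessel potential spaces of order $\theta<1/q$. For $P=\one_{\R_+}$ this is the theorem of Shamir \cite{Shamir} and Strichartz \cite{Str}, whose vector-valued form is due to Meyries and Veraar \cite{MV}; see also \cite{Lin,LMV}. As in \cite{LMV}, we reduce the problem to a Hardy inequality. The positive kernels used there have no counterpart for a general nest, and Lemma \ref{lem:key} takes their place. That lemma combines averaging over grids with tangent martingales, two tools familiar from vector-valued singular integrals \cite{Hyt}. Gaining a power from cotype is an idea also found in \cite{HV}.

Finally, we impose a Dirichlet condition on an arbitrary open set, or more generally kill the process by a multiplicative functional. The critical exponent is then $1/p$ for every Markov process (Theorem \ref{thm:dirichlet}). We follow the scheme of a Hardy and a reversed Hardy inequality. It was developed in \cite{KVZ,FMS,FM,BM} for convex obstacles and Hardy potentials, on the basis of heat kernel bounds. Here stationarity replaces those bounds.

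We do not treat the power weights of \cite{LMV}, because translations are not isometric for them.

\subsubsection*{Overview}
\begin{itemize}
\item Section \ref{sec:prel} lists the known results that we use.
\item Section \ref{sec:spaces} introduces Bessel potential spaces over a group, and filtered groups.
\item Section \ref{sec:mult} contains the multiplier theorem.
\item Section \ref{sec:int} contains the interpolation theorem and its version for semimartingales.
\item Section \ref{sec:markov} treats Markov semigroups, first without and then with boundary conditions.
\end{itemize}

\subsubsection*{Notation}
Banach spaces are complex and nonzero. Always $1<p<\infty$, $0<\theta<1$ and $h_k=2^{-k}$. We write $(\eps_k)$ and $(\eps_k')$ for independent Rademacher sequences, and put
\[
\|(y_k)\|_{\Rad}=\sup_K\Big(\E\Big\|\sum_{k=0}^K\eps_ky_k\Big\|^2\Big)^{1/2}.
\]
By the Kahane--Khintchine inequality, any finite exponent may replace $2$. A family of operators is $R$-bounded if $\|(T_ky_k)\|_\Rad\lesssim\|(y_k)\|_\Rad$ for all choices of $T_k$ from it. Implicit constants depend only on exponents, on UMD, type and cotype constants, and on the constants in the hypotheses. Equalities of spaces include equivalence of norms.

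\section{Preliminaries}\label{sec:prel}

\subsection{UMD spaces}
Let $Y$ be a UMD space and $1<s<\infty$. Our general references are \cite{HNVW1,HNVW2}.
\begin{itemize}
\item[(U1)] $Y$ is reflexive, and $Y^*$ and $L^s(\Omega;Y)$ are UMD. If $Y$ has type $r$ and cotype $q$, then $Y^*$ has cotype $r'$, and $L^s(\Omega;Y)$ has type $\min\{r,s\}$ and cotype $\max\{q,s\}$.
\item[(U2)] The conditional expectations of a filtration are $R$-bounded on $L^s(\Omega;Y)$. This is Bourgain's version of Stein's inequality \cite[Section 4.2]{HNVW1}.
\item[(U3)] Let $(d_j)$ and $(e_j)$ be $Y$-valued martingale difference sequences for a filtration $(\mathcal G_j)$. If $d_j$ and $e_j$ have the same conditional law given $\mathcal G_{j-1}$ for all $j$, then $\|\sum d_j\|_{L^s}\eqsim\|\sum e_j\|_{L^s}$; see \cite{McC} or \cite[Section 4.4]{HNVW1}.
\item[(U4)] Let $\Delta_0,\dots,\Delta_n$ be projections on $Y$ with $\Delta_i\Delta_j=0$ for $i\ne j$ and $\|\sum\pm\Delta_i\|\le C$ for all signs. Then the partial sums $\sum_{i\le k}\Delta_i$ are $R$-bounded, with a bound depending only on $C$ and $Y$; see \cite{CPSW}.
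\item[(U5)] If $f_j\in L^2(\R;Y)$ has Fourier support in $[-2^{j+2},2^{j+2}]$ and $|s_j|\le L2^{-j}$ with $L\ge2$, then $\|(f_j(\cdot+s_j))\|_\Rad\lesssim\log L\,\|(f_j)\|_\Rad$. This is Bourgain's translation lemma \cite{Bou}; see also \cite{GW}.
\end{itemize}

\subsection{Fractional powers}
Let $-A$ generate a bounded $C_0$-semigroup on a Banach space. We give $\Do(A^\theta)$ the norm $\|(1+A)^\theta\cdot\|$, where
\begin{equation}\label{eq:negpower}
(1+A)^{-\theta}=\frac1{\Gamma(\theta)}\int_0^\infty t^{\theta-1}e^{-t}e^{-tA}\ud t .
\end{equation}
By \cite{BBW}, $u\in\Do(A^\theta)$ if and only if the limit
\begin{equation}\label{eq:BBW}
\mathcal I_Au=\lim_{\delta\downarrow0}\int_\delta^1(u-e^{-tA}u)\frac{dt}{t^{1+\theta}}
\end{equation}
exists, and then $\|u\|_{\Do(A^\theta)}\eqsim\|u\|+\|\mathcal I_Au\|$. In particular, if a closed subspace $F$ is invariant under the semigroup, then
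\begin{equation}\label{eq:invariant}
\Do((A|_F)^\theta)=F\cap\Do(A^\theta).
\end{equation}
If $1+A$ has a bounded $H^\infty$-calculus on a space $Y$, then $\Do(A^\theta)=[Y,\Do(A)]_\theta$; see \cite[Theorem 6.6.9]{Haase}. Such a calculus exists for bounded groups on UMD spaces. It also exists for the extension to $L^p(S;X)$, with $X$ UMD, of a positive contraction semigroup on $L^p(S)$. For both facts see \cite{HP} or \cite[Section 10.7]{HNVW2}.

\subsection{Fourier multipliers for groups}
Let $U_t=e^{tG}$ be a $C_0$-group of isometries of a UMD space $Y$. If $m(\eta)=\int e^{is\eta}\ud\nu(s)$ for a finite measure $\nu$, put $m(U)=\int U_s\ud\nu(s)$. The map $m\mapsto m(U)$ is multiplicative. The operators $U_h$ and $(1\pm G)^{-\theta}$ have the symbols $e^{ih\eta}$ and $(1\pm i\eta)^{-\theta}$.

Fix an even $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. Put $\chi_j=\chi(2^{-j}\cdot)$, $\varphi_0=\chi_0$ and $\varphi_j=\chi_j-\chi_{j-1}$ for $j\ge1$. Then $\chi_{j+1}\varphi_j=\varphi_j$, and $y=\sum_j\varphi_j(U)y$ for every $y\in Y$.

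\begin{lemma}\label{lem:transf}
Let $m,m_j\in C_c^\infty(\R)$ and $y_j\in Y$. Then:
\begin{enumerate}
\item $\|m(U)\|\lesssim\sup_\eta(|m(\eta)|+|\eta m'(\eta)|)$;
\item $\|(m_j(U)y_j)\|_\Rad\lesssim\sup_j\|m_j'\|_{L^1}\,\|(y_j)\|_\Rad$;
\item $\|(U_{s_j}\chi_{j+1}(U)y_j)\|_\Rad\lesssim\log L\,\|(y_j)\|_\Rad$ if $|s_j|\le L2^{-j}$ and $L\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the translation group on $L^2(\R;Y)$. Then (1) is Mihlin's theorem. For (2), write $m_j=\int m_j'(a)\one_{(a,\infty)}\ud a$. The multipliers $\one_{(a,\infty)}$ are $R$-bounded, being conjugates of the Riesz projection by modulations. Assertion (3) follows from (2) and (U5).

The general case is Coifman--Weiss transference: apply these estimates to $f_j(x)=\one_{[-R,R]}(x)U_xy_j$, divide by $(2R)^{1/2}$, and let $R\to\infty$.
\end{proof}

\section{Function spaces over a group}\label{sec:spaces}

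\subsection{Bessel potential spaces}
Put $Y_\theta=\Do((-G)^\theta)$. For translations on $L^p(\R;X)$ this is $H^{\theta,p}(\R;X)$. The next result is a variant of the Littlewood--Paley description in \cite{MV} and of the randomized difference norms in \cite{Lin}.

\begin{proposition}\label{prop:norms}
For $y\in Y$ and either choice of sign,
\[
\|y\|_{Y_\theta}\eqsim\|(2^{j\theta}\varphi_j(U)y)\|_\Rad\eqsim\|y\|+\|(2^{k\theta}(U_{\pm h_k}-I)y)\|_\Rad ,
\]
where the left-hand side is infinite if $y\notin Y_\theta$. In particular $Y_\theta=\Do(G^\theta)$.
\end{proposition}

\begin{proof}
The middle expression is unchanged when $U_t$ is replaced by $U_{-t}$, so it suffices to treat the plus sign. Put $y_j=2^{j\theta}\varphi_j(U)y$ for $j\ge0$, put $y_j=0$ for $j<0$, and let $b(\eta)=1-i\eta$.

The symbols $b^{-\theta}\sum_{j\le J}\eps_j2^{j\theta}\varphi_j$ satisfy uniform Mihlin bounds. Hence $\|(y_j)\|_\Rad\lesssim\|y\|_{Y_\theta}$. The same bounds hold for
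\[
m_\eps=b^\theta\sum_{j\le J}\eps_j2^{-j\theta}(\varphi_{j-1}+\varphi_j+\varphi_{j+1}),\qquad\varphi_{-1}=0,
\]
and $(1-G)^\theta\chi_J(U)y=\E\,m_\eps(U)\sum_{j\le J}\eps_jy_j$. So $\|\chi_J(U)y\|_{Y_\theta}\lesssim\|(y_j)\|_\Rad$. Since $Y_\theta$ is reflexive, the first equivalence follows on letting $J\to\infty$.

For the second equivalence write
\[
2^{k\theta}(U_{h_k}-I)y=\sum_{n\in\Z}2^{n\theta}(U_{h_k}-I)\chi_{k-n+1}(U)y_{k-n}.
\]
For $n\ge0$ the symbol $(e^{ih_k\eta}-1)\chi_{k-n+1}(\eta)$ has variation $\lesssim2^{-n}$, and we apply Lemma \ref{lem:transf}(2). For $n<0$ we apply Lemma \ref{lem:transf}(2) and (3), with $L=2^{|n|}$. This gives
\[
\|(2^{k\theta}(U_{h_k}-I)y)\|_\Rad\lesssim\Big(\sum_{n\ge0}2^{n(\theta-1)}+\sum_{n<0}|n|2^{n\theta}\Big)\|(y_j)\|_\Rad .
\]
Conversely, for $j\ge1$ the functions $\varphi_j(\eta)/(e^{ih_j\eta}-1)$ are dilates of a single function in $C_c^\infty(\R)$. Lemma \ref{lem:transf}(2) gives the reverse estimate.
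\end{proof}

\subsection{Filtered groups}
Let $\mathcal E$ denote the finite unions of bounded intervals $(a,b]$.

\begin{definition}\label{def:filtered}
A \emph{filtered group} on a UMD space $Y$ consists of a $C_0$-group of isometries $U$ and a bounded projection $P$ with the following properties.
\begin{enumerate}
\item The projections $P_t=U_tPU_{-t}$ satisfy $P_sP_t=P_{\min\{s,t\}}$.
\item The additive extension to $\mathcal E$ of $P((a,b])=P_b-P_a$ is uniformly bounded.
\end{enumerate}
It has a \emph{lower $q$-estimate}, where $1<q<\infty$, if
\[
\Big(\sum_m\|P(E_m)y\|^q\Big)^{1/q}\lesssim\|y\|
\]
for all $y\in Y$ and all pairwise disjoint $E_m\in\mathcal E$. It has an \emph{upper $r$-estimate} if the filtered group $((U_{-t}^*),P^*)$ on $Y^*$ has a lower $r'$-estimate.
\end{definition}

Note that $P(E)P(E')=P(E\cap E')$, and that rescaling time does not change the constants in the definition.

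\begin{lemma}\label{lem:basic}
For every filtered group, $\{P_t:t\in\R\}$ is $R$-bounded. If $Y$ has cotype $q$, there is a lower $q$-estimate. If $Y$ has type $r>1$, there is an upper $r$-estimate.
\end{lemma}

\begin{proof}
For $t_0<\dots<t_n$, apply (U4) to $\Delta_0=P_{t_0}$ and $\Delta_i=P_{t_i}-P_{t_{i-1}}$. The lower estimate follows from the cotype inequality, because $\|\sum\pm P(E_m)\|\le2\sup_E\|P(E)\|$. For the upper estimate use (U1).
\end{proof}

\begin{example}\label{ex:halfline}
Let $X$ be UMD, $Y=L^p(\R;X)$, $U_tf=f(\cdot+t)$ and $P=\one_{\R_+}$. Then $P(E)$ is multiplication by $\one_{-E}$. So there are lower and upper $p$-estimates, whatever the type and cotype of $X$.
\end{example}

\begin{example}\label{ex:filtration}
Let $X$ be UMD, let $(\F_t)_{t\ge0}$ be a filtration on a probability space $\Omega$, and put $X_\Omega=L^p(\Omega;X)$. Let $U$ be the translation group on $Y=L^p(\R;X_\Omega)$, and let $P$ be the optional projection
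\[
(Pg)(t)=\E(g(t)\,|\,\F_t)\quad(t\ge0),\qquad (Pg)(t)=0\quad(t<0).
\]
Then $P_s$ is obtained by shifting the filtration by $s$, and $(P(E)g)(t)$ is a martingale transform of $g(t)$. Hence $(U,P)$ is a filtered group.
\end{example}

\section{The multiplier theorem}\label{sec:mult}

Throughout this section $(U,P)$ is a filtered group with a lower $q$-estimate.

\begin{theorem}\label{thm:mult}
If $0<\theta<1/q$, then $P$ is bounded on $Y_\theta$.
\end{theorem}

The proof uses the averages
\[
\Lambda_t=\frac1{t^2}\int_0^t\int_0^tU_{s-x}\ud s\ud x ,
\]
which have the symbols $\lambda(t\eta)$, where $\lambda(\eta)=(\sin(\eta/2)/(\eta/2))^2$. The next lemma says that a vector which has been averaged over a time $t$ has little mass in a much shorter interval of the nest. The point is that this holds for all scales simultaneously.

\begin{lemma}\label{lem:key}
For every integer $n\ge2$ and every finite sequence $(y_j)_{j\ge0}$ in $Y$,
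\[
\big\|\big((P-P_{-h_{j+n}})\Lambda_{h_j}y_j\big)_j\big\|_\Rad\lesssim n\,2^{-n/q}\,\|(y_j)\|_\Rad .
\]
\end{lemma}

\begin{proof}
Put $N=2^n$ and $t_j=N^{-j}$. Split the indices into residue classes modulo $n$, and rescale time in each class. It then suffices to prove
\begin{equation}\label{eq:key}
\big\|\big(P((-t_{j+1},0])\Lambda_{t_j}y_j\big)_j\big\|_\Rad\lesssim N^{-1/q}\|(y_j)\|_\Rad .
\end{equation}
We write $\|\cdot\|_q$ for the $Y$-valued $L^q$-norm in the variables $x\in[0,1)$ and $\eps$.

\emph{Step I. Averaging over a grid.} Let $I_j(x)$ be the $N$-adic interval of length $t_j$ that contains $x$, and put
\[
F_j(x)=\frac1{t_j}\int_{I_j(x)}U_sy_j\ud s .
\]
This is a conditional expectation of $x\mapsto U_xy_j$. By (U2), and since $U_x$ is an isometry,
\begin{equation}\label{eq:stein}
\Big\|\sum_j\eps_jF_j\Big\|_q\lesssim\|(y_j)\|_\Rad .
\end{equation}
We have $\Lambda_{t_j}y_j=\int_0^1U_{-x}F_j(x)\ud x$ and $P_sU_{-x}=U_{-x}P_{s+x}$. Therefore
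\[
\sum_j\eps_jP((-t_{j+1},0])\Lambda_{t_j}y_j=\int_0^1U_{-x}\sum_j\eps_jP((x-t_{j+1},x])F_j(x)\ud x .
\]
For $I=[a,a+h)$ put $I^*=(a-h,a+h]$. Then $(x-t_{j+1},x]\subset I_{j+1}(x)^*$. By the $R$-boundedness in Lemma \ref{lem:basic}, applied for each fixed $x$, the left-hand side of \eqref{eq:key} is $\lesssim\|V_0\|_q$, where
\[
V_0=\sum_j\eps_jP(I_{j+1}(x)^*)F_j(x).
\]

\emph{Step II. Moving the intervals.} Order the $N$ children of $I_j(x)$ cyclically, and let $I^m_{j+1}(x)$ be the child that lies $m$ places after $I_{j+1}(x)$. Put
\[
E_{j,m}=E_{j,m}(x)=I^m_{j+1}(x)^*,\qquad V_m=\sum_j\eps_jP(E_{j,m})F_j(x).
\]
The terms of $V_m$ are martingale differences for $\mathcal G_j=\sigma(\eps_0,\dots,\eps_j,I_{j+1}(x))$, with $\mathcal G_{-1}$ trivial. The function $F_j$ is $\mathcal G_{j-1}$-measurable. Given $\mathcal G_{j-1}$, the interval $I^m_{j+1}(x)$ is uniformly distributed over the children of $I_j(x)$ and is independent of $\eps_j$. So the conditional law of the $j$th term does not depend on $m$, and (U3) gives
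\begin{equation}\label{eq:tangent}
\|V_0\|_q\lesssim\|V_m\|_q\qquad\text{for all }m.
\end{equation}

\emph{Step III. Disjointness.} Let $M=\{2,4,\dots,N-2\}$, so that $|M|\ge N/4$. We claim that, for fixed $x$, the sets $E_{j,m}$ with $j\ge0$ and $m\in M$ are pairwise disjoint. For fixed $j$, the children $I^m_{j+1}(x)$ with $m\in M\cup\{0\}$ are distinct and not adjacent, because $N$ is even. So the corresponding sets $E_{j,m}$ are disjoint. If $j'>j$, then $I^{m'}_{j'+1}(x)\subset I_{j+1}(x)$, and hence $E_{j',m'}\subset E_{j,0}$. This proves the claim.

Put $V=\sum_{m\in M}V_m$. By the claim, $V_m=P(\bigcup_jE_{j,m})V$ for $m\in M$. The lower $q$-estimate, applied for fixed $x$ and $\eps$, gives
\[
\sum_{m\in M}\|V_m\|_q^q\lesssim\|V\|_q^q .
\]
The sets $E_j=\bigcup_{m\in M}E_{j,m}$ are also pairwise disjoint, and
\[
V=\sum_j\eps_jP(E_j)F_j=\E'\Big[\Big(\sum_i\eps_i'P(E_i)\Big)\sum_j\eps_j'\eps_jF_j\Big].
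\]
Hence $\|V\|_q\lesssim\|\sum_j\eps_jF_j\|_q$. Together with \eqref{eq:stein} and \eqref{eq:tangent}, this yields $N\|V_0\|_q^q\lesssim\|(y_j)\|_\Rad^q$, which proves \eqref{eq:key}.
\end{proof}

For $y\in Y$ define
\[
\mathcal H_\theta(y)=\|(2^{k\theta}(P-P_{-h_k})y)\|_\Rad .
\]
Note that $\mathcal H_\theta(y)=\mathcal H_\theta(Py)$. In Example \ref{ex:halfline}, $\mathcal H_\theta(y)$ is comparable to the norm of $t^{-\theta}y(t)$ in $L^p(0,1;X)$.

\begin{lemma}[Hardy inequality]\label{lem:hardy}
If $0<\theta<1/q$, then $\mathcal H_\theta(y)\lesssim\|y\|_{Y_\theta}$.
\end{lemma}

\begin{proof}
With $y_j$ as in the proof of Proposition \ref{prop:norms},
\[
\mathcal H_\theta(y)\le\sum_{n\in\Z}2^{n\theta}\big\|\big((P-P_{-h_k})y_{k-n}\big)_k\big\|_\Rad .
\]
For $n\le1$ the norms on the right are $\lesssim\|(y_j)\|_\Rad$, by Lemma \ref{lem:basic}.

Since $\lambda$ has no zero in $[-4,4]$, the functions $\rho_j=\chi_{j+1}/\lambda(h_j\cdot)$ are dilates of a single function in $C_c^\infty(\R)$. Moreover $y_j=\Lambda_{h_j}\rho_j(U)y_j$. By Lemmas \ref{lem:key} and \ref{lem:transf}(2), the norm with index $n\ge2$ is $\lesssim n2^{-n/q}\|(y_j)\|_\Rad$. The series converges because $0<\theta<1/q$, and Proposition \ref{prop:norms} completes the proof.
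\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
From $U_{-h}P=P_{-h}U_{-h}$ we obtain
\begin{equation}\label{eq:split}
(U_{-h}-I)Py=P_{-h}(U_{-h}-I)y-(P-P_{-h})y .
\end{equation}
Proposition \ref{prop:norms} and Lemma \ref{lem:basic} then give, for every $\theta\in(0,1)$,
\begin{equation}\label{eq:PyH}
\|Py\|_{Y_\theta}\lesssim\|y\|_{Y_\theta}+\mathcal H_\theta(y).
\end{equation}
Now apply Lemma \ref{lem:hardy}.
\end{proof}

\section{Interpolation theory with boundary conditions}\label{sec:int}

\subsection{Results for filtered groups}
Let $(U,P)$ be a filtered group and put $Z=PY$. For $t\ge0$ we have $U_{-t}Z\subset Z$ and $PU_tP=PU_t$. So there are two bounded $C_0$-semigroups on $Z$:
\[
e^{-t\A_0}=U_{-t}|_Z,\qquad e^{-t\A}=PU_t|_Z .
\]
Here $\Do(\A_0)=Z\cap\Do(G)\subset P\Do(G)=\Do(\A)$, and $\A_0=G=-\A$ on $\Do(\A_0)$. It follows that
\[
\Pi=(1+\A_0)^{-1}(1-\A)
\]
is a projection of $\Do(\A)$ onto $\Do(\A_0)$, with kernel $\mathcal N=\ker(1-\A)$. We call $\Tr=I-\Pi$ the \emph{trace}.

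In Example \ref{ex:halfline}, $\A_0=d/dt$ with domain $W^{1,p}_0(\R_+;X)$, $\A=-d/dt$ with domain $W^{1,p}(\R_+;X)$, and $(\Tr\,z)(t)=e^{-t}z(0)$.

\begin{theorem}\label{thm:main}
Let $(U,P)$ be a filtered group and $0<\theta<1$. Then
\[
[Z,\Do(\A_0)]_\theta=\Do(\A_0^\theta)=Z\cap Y_\theta,\qquad [Z,\Do(\A)]_\theta=\Do(\A^\theta)=PY_\theta ,
\]
and these spaces are related as follows.
\begin{enumerate}
\item For every $\theta$, $\Do(\A_0^\theta)=\{z\in\Do(\A^\theta):\mathcal H_\theta(z)<\infty\}$.
\item If there is a lower $q$-estimate and $\theta<1/q$, then $\Do(\A_0^\theta)=\Do(\A^\theta)$.
\item If there is an upper $r$-estimate and $\theta>1/r$, then $\Tr$ extends to a bounded projection of $\Do(\A^\theta)$ onto $\mathcal N$, and
\[
\Do(\A_0^\theta)=\{z\in\Do(\A^\theta):\Tr\,z=0\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $\A_0$ is a restriction of $G$ to an invariant subspace, and $e^{-t\A}P=Pe^{tG}$. Hence $1+\A_0$ and $1+\A$ inherit a bounded $H^\infty$-calculus, and their fractional domains are complex interpolation spaces. By \eqref{eq:invariant} and Proposition \ref{prop:norms}, $\Do(\A_0^\theta)=Z\cap Y_\theta$. By \eqref{eq:negpower}, $(1+\A)^{-\theta}P=P(1-G)^{-\theta}$. So $\Do(\A^\theta)=PY_\theta$, with the quotient norm.

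(1): If $z\in Z\cap Y_\theta$, then $z=Pz\in\Do(\A^\theta)$, and \eqref{eq:split} with $y=z$ gives $\mathcal H_\theta(z)\lesssim\|z\|_{Y_\theta}$. Conversely, if $z=Py$ with $y\in Y_\theta$, then \eqref{eq:PyH} gives $\|z\|_{Y_\theta}\lesssim\|y\|_{Y_\theta}+\mathcal H_\theta(z)$.

(2): This is Theorem \ref{thm:mult}.

(3): Put $\sigma=1-\theta<1/r'$. Theorem \ref{thm:mult}, applied on $Y^*$, shows that $(1+G^*)^\sigma P^*(1+G^*)^{-\sigma}$ is bounded. By duality,
\[
\|(1+G)^{-\sigma}P(1+G)^\sigma v\|\lesssim\|v\|,\qquad v\in Y_\sigma .
\]
For $y\in\Do(G)$ we have $\Pi Py=(1+G)^{-1}P(1+G)y$. Taking $v=(1+G)^\theta y$, we get $\|\Pi Py\|_{Y_\theta}\lesssim\|y\|_{Y_\theta}$.

Now let $z\in\Do(\A)$, and put $y_n=n(n-G)^{-1}(1-G)^{-\theta}(1+\A)^\theta z\in\Do(G)$. Then $\|y_n\|_{Y_\theta}\le\|z\|_{\Do(\A^\theta)}$, and $Py_n=n(n+\A)^{-1}z\to z$ in $\Do(\A)$. Hence
\[
\|\Pi z\|_{\Do(\A_0^\theta)}\lesssim\|z\|_{\Do(\A^\theta)} .
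\]
The space $\Do(\A)$ is dense in $\Do(\A^\theta)$, and $\Do(\A_0)$ is dense in $\Do(\A_0^\theta)$. So $\Pi$ extends to a bounded projection of $\Do(\A^\theta)$ onto $\Do(\A_0^\theta)$. Finally $\mathcal N$ is closed in $\Do(\A^\theta)$, so it is the range of the extension of $I-\Pi$.
\end{proof}

In Example \ref{ex:halfline} we have $q=r=p$. Parts (2) and (3) then give the formula of \cite{LMV} for $[L^p(\R_+;X),W^{1,p}_0(\R_+;X)]_\theta$, and part (1) covers $\theta=1/p$. The next result is immediate from (2) and \eqref{eq:invariant}.

\begin{corollary}\label{cor:dilation}
Let $F\subset Z$ be a closed subspace that is invariant under $PU_t$ for $t\ge0$, and let $-A$ generate the restricted semigroup. If there is a lower $q$-estimate and $\theta<1/q$, then $\Do(A^\theta)=F\cap Y_\theta$.
\end{corollary}

\begin{example}[Kato's theorem]
Let $e^{-tA}$ be a contraction semigroup on a Hilbert space $F$, and let $U$ be a Sz.-Nagy unitary dilation on $Y\supset F$. Let $P$ be the orthogonal projection onto the closed span of $\{U_sF:s\le0\}$. This is a filtered group with a lower $2$-estimate, and $PU_t|_F=e^{-tA}$. So $\Do(A^\theta)=F\cap Y_\theta$ for $\theta<1/2$. The reversed group dilates $e^{-tA^*}$ and has the same spaces $Y_\theta$. Hence $\Do(A^\theta)=\Do((A^*)^\theta)$.
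\end{example}

\begin{remark}
The noncommutative $L^p$-space of a finite von Neumann algebra is UMD and has cotype $\max\{p,2\}$, and martingale transforms are bounded on it \cite{PX}. So the same argument proves \eqref{eq:kato} for $\theta<1/\max\{p,2\}$ whenever a quantum Markov semigroup has a trace preserving dilation that is Markovian in both directions of time.
\end{remark}

\subsection{Results for semimartingales}
In Example \ref{ex:filtration}, $Z$ is the space $L^p_\F$ of adapted processes in $L^p(\R_+;X_\Omega)$. Let $\mathcal S^p$ consist of the $z\in L^p_\F$ of the form
\[
z(t)=M(t)+\int_0^tf(s)\ud s,\qquad M\text{ a martingale},\quad f\in L^p_\F ,
\]
with the norm $\|z\|_{L^p}+\|f\|_{L^p}$. Let ${}_0H^{\theta,p}_\F$ consist of the $z\in L^p_\F$ whose extension by zero lies in $H^{\theta,p}(\R;X_\Omega)$.

\begin{theorem}\label{thm:semi}
Let $X$ be a UMD space with type $r$ and cotype $q$, where $1<r\le p\le q<\infty$.
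\begin{enumerate}
\item If $\theta<1/q$, then the optional projection is bounded on $H^{\theta,p}(\R;X_\Omega)$, and $[L^p_\F,\mathcal S^p]_\theta={}_0H^{\theta,p}_\F$.
\item If $\theta>1/r$, then $[L^p_\F,\mathcal S^p]_\theta={}_0H^{\theta,p}_\F\oplus\mathcal N$, where $\mathcal N$ consists of the $z\in L^p_\F$ for which $e^tz(t)$ is a martingale.
\item Let $L$ be an invertible sectorial operator on $X$ with bounded imaginary powers of angle less than $\pi/2$. If $\theta<1/q$ and $z\in\mathcal S^p\cap L^p(\R_+\times\Omega;\Do(L))$, then
\[
\|L^{1-\theta}z\|_{{}_0H^{\theta,p}_\F}\lesssim\|f\|_{L^p}+\|Lz\|_{L^p}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $z=Py$ with $y\in W^{1,p}(\R;X_\Omega)$, then $z-\int_0^\cdot Py'$ is a martingale. Conversely, if $z\in\mathcal S^p$, then $PU_tz-z=\int_0^tPU_sf\ud s$. Hence $\Do(\A)=\mathcal S^p$ and $\A z=-f$. This also identifies $\mathcal N$. Now (1) and (2) follow from (U1), Lemma \ref{lem:basic}, and Theorems \ref{thm:mult} and \ref{thm:main}.

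For (3), put $g=Lz-f=(\A+L)z$ and $y=\int_0^\infty e^{-sL}U_sg\ud s$. The Dore--Venni theorem and the mixed derivative theorem \cite[Section 4.5]{PS} give $\|L^{1-\theta}y\|_{H^{\theta,p}(\R;X_\Omega)}\lesssim\|g\|_{L^p}$. Moreover
\[
Py=\int_0^\infty e^{-sL}e^{-s\A}(\A+L)z\ud s=z .
\]
Since $P$ commutes with $L$, the estimate follows from (1).
\end{proof}

Part (3) is a mixed derivative theorem that needs no hypothesis on the martingale part. It applies to forward and backward stochastic evolution equations alike. For Brownian convolutions, space-time regularity of order $\theta<1/2$ is proved in \cite{NVW} under an assumption on the integrand.

\section{Application to Markov semigroups}\label{sec:markov}

Let $(S,\mu)$ be a $\sigma$-finite measure space. We adjoin a cemetery point $\partial$, at which all functions vanish.

\begin{definition}
A \emph{stationary Markov process} on $(S,\mu)$ consists of a $\sigma$-finite measure space $(\Omega,Q)$, a group $(\vartheta_t)_{t\in\R}$ of measure preserving maps that acts strongly continuously on $L^p(\Omega)$, and measurable maps $\xi_t=\xi_0\circ\vartheta_t:\Omega\to S\cup\{\partial\}$, such that:
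\begin{enumerate}
\item $\{t:\xi_t\in S\}$ is a nonempty open interval $(\alpha,\beta)$, possibly all of $\R$;
\item the restriction to $S$ of the law of $\xi_0$ is $\mu$;
\item on $\{\xi_0\in S\}$, the past $(\xi_s)_{s\le0}$ and the future $(\xi_s)_{s\ge0}$ are conditionally independent given $\xi_0$.
\end{enumerate}
\end{definition}

Let $X$ be a Banach space and $Y=L^p(\Omega;X)$. Put $U_tF=F\circ\vartheta_t$. The map $Ju=u(\xi_0)$ is an isometry of $L^p(S;X)$ into $Y$. Define $\pi:Y\to L^p(S;X)$ by $J\pi F=\one_{\{\xi_0\in S\}}\E(F\,|\,\xi_0)$. The transition semigroups of the process and of its time reversal are
\[
T_t=e^{-tA}=\pi U_tJ,\qquad T_t^\sharp=e^{-tA^\sharp}=\pi U_{-t}J .
\]
They are in duality with respect to $\mu$.

This setting is no real restriction. By Kuznetsov's construction, every Borel right process with a $\sigma$-finite excessive measure has such a stationary version \cite[Chapter 6]{Get}. By \cite{BBR}, every positive $C_0$-semigroup on $L^p$ of a Lusin space that is contractive on $L^1$ and $L^\infty$ comes from a right process, after a null set is added to $S$.

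\subsection{Fractional domain spaces}

\begin{theorem}\label{thm:markov}
Let $X$ be a UMD space with cotype $q\in[p,\infty)$, and let $0<\theta<1/q$. For every stationary Markov process,
\[
\Do(A^\theta)=\Do((A^\sharp)^\theta)=\{u\in L^p(S;X):Ju\in Y_\theta\},
\]
and
\[
\|u\|_{\Do(A^\theta)}\eqsim\|u\|_{L^p(S;X)}+\big\|\big(2^{k\theta}(u(\xi_{h_k})-u(\xi_0))\big)_k\big\|_\Rad ,
\]
where the last norm is formed in $L^p(\Omega,Q;X)$. Moreover $\|A^\theta u\|\eqsim\|(A^\sharp)^\theta u\|$. The constants depend only on $X$, $p$, $q$ and $\theta$.
\end{theorem}

\begin{proof}
Let $\F_t=\sigma(\xi_s:s\le t)$. The set $\{\alpha<t\}$ is the union of the sets $\{\xi_s\in S\}$ over rational $s<t$. So it belongs to $\F_t$, and the restriction of $Q$ to $\F_t$ is $\sigma$-finite on it. Define
\[
P_tF=\one_{\{\alpha<t\}}\E(F\,|\,\F_t),\qquad P=P_0 .
\]
Then $P_t=U_tPU_{-t}$ and $P_sP_t=P_{\min\{s,t\}}$.

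Given $t_0<\dots<t_n$, consider the sets $\Omega_i=\{t_{i-1}\le\alpha<t_i\}$, where $t_{-1}=-\infty$. On $\Omega_i$ we have $P_{t_j}F=0$ for $j<i$, while $(P_{t_j}F)_{j\ge i}$ is the martingale closed by $F$. Outside these sets all $P_{t_j}F$ vanish. Applying the UMD inequality on each $\Omega_i$ and summing $p$th powers, we find that the $P(E)$ are uniformly bounded. So $(U,P)$ is a filtered group. It has a lower $q$-estimate by (U1) and Lemma \ref{lem:basic}.

For $t\ge0$ we have $PU_tJ=JT_t$. On $\{\xi_0\in S\}$ this is the Markov property, and elsewhere both sides vanish. Corollary \ref{cor:dilation}, with $F=JL^p(S;X)$, gives $\Do(A^\theta)=J^{-1}Y_\theta$. Proposition \ref{prop:norms} gives the formula for the norm.

The reversed process is again a stationary Markov process, and it has the same spaces $Y_\theta$. Hence $\Do((A^\sharp)^\theta)=J^{-1}Y_\theta$ as well. Rescaling time gives $\|(\delta+A)^\theta u\|\eqsim\|(\delta+A^\sharp)^\theta u\|$ uniformly in $\delta>0$, and we let $\delta\downarrow0$.
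\end{proof}

For scalar functions the randomized norm is equivalent to the square function
\[
\Big\|\Big(\sum_{k\ge0}4^{k\theta}|u(\xi_{h_k})-u(\xi_0)|^2\Big)^{1/2}\Big\|_{L^p(\Omega,Q)}.
\]
If $X$ is UMD with type $r\in(1,p]$ and $\theta>1/r$, then Theorem \ref{thm:main}(3) gives the complementary description: $u\in\Do(A^\theta)$ if and only if $Ju\in(Z\cap Y_\theta)\oplus\mathcal N$. Thus the paths have $\theta$ derivatives once a martingale part has been removed.

\begin{theorem}\label{thm:sharp}
Let $X$ be a Banach space, $1<p<\infty$ and $0<\theta<1$. The following are equivalent.
\begin{enumerate}
\item $\Do(A^\theta)=\Do((A^\sharp)^\theta)$ in $L^p(S;X)$ for every stationary Markov process.
\item $X$ is UMD and $\theta<1/\max\{p,q_X\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (2) holds, apply Theorem \ref{thm:markov} with $\max\{p,q_X\}<q<1/\theta$. Now assume (1).

\emph{Step I. The UMD property.} For uniform motion on $\R$ we have $A=-d/dx$ and $A^\sharp=d/dx$. The closed graph theorem and scaling give $\|(A^\sharp)^\theta u\|\lesssim\|A^\theta u\|$. Hence
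\[
(i\eta)^\theta(-i\eta)^{-\theta}=\cos\pi\theta+i\sin\pi\theta\,\operatorname{sgn}\eta
\]
is a Fourier multiplier on $L^p(\R;X)$. So the Hilbert transform is bounded, and $X$ is UMD by Bourgain's theorem \cite[Chapter 5]{HNVW1}.

\emph{Step II. A family of processes.} Let $f(x)=\one_{[0,\infty)}(x)e^{-x}$, and put
\[
g(x)=\int_0^1(f(x)-f(x-t))\frac{dt}{t^{1+\theta}},\qquad x\ne0 .
\]
For $0<x<1$ we have $g(x)\ge e^{-x}(x^{-\theta}-1)/\theta-x^{1-\theta}/(1-\theta)$. So there is a $\delta>0$ with $g(x)\gtrsim x^{-\theta}$ on $(0,\delta]$.

Fix $n$ and put $s_j=j\delta/(2n)$ for $1\le j\le n$. Let $S=\R\times\{\pm1\}^n$ and $\Omega=\R\times\{\pm1\}^n\times\{\pm1\}^n$, with Lebesgue measure on $\R$ and uniform probability on the signs. Define $\vartheta_t(x,a,b)=(x+t,a,b)$ and $\xi_0(x,a,b)=(x,\zeta)$, where
\[
\zeta_j=a_j\ \text{ if }x<s_j,\qquad \zeta_j=b_j\ \text{ if }x\ge s_j .
\]
So $x$ moves at unit speed, and the $j$th sign is resampled when $x$ passes $s_j$. Given $\xi_0$, the past is determined by $(a_j)_{s_j\le x}$ and the future by $(b_j)_{s_j>x}$. Hence this is a stationary Markov process.

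For $e_1,\dots,e_n\in X$ put $u(x,\zeta)=\sum_j\zeta_jf(x-s_j)e_j$. A resampled sign has mean zero, so
\[
T_tu=e^{-t}u,\qquad T_t^\sharp u(x,\zeta)=u(x-t,\zeta).
\]
Thus $u\in\Do(A)$ and $\|u\|_{\Do(A^\theta)}=2^\theta\|u\|$. Apply (1) and the closed graph theorem to the disjoint union of these processes over all $n$. In view of \eqref{eq:BBW} we obtain, uniformly in $n$,
\begin{equation}\label{eq:test}
\Big\|\sum_j\zeta_jg(x-s_j)e_j\Big\|_{L^p(S;X)}\lesssim\Big\|\sum_j\zeta_jf(x-s_j)e_j\Big\|_{L^p(S;X)} .
\end{equation}

\emph{Step III. The exponents.} The case $n=1$ shows that $g\in L^p(\R)$, so $\theta<1/p$.

Let $q=q_X$, which is finite because $X$ is UMD. We can choose the $e_j$ so that $(\E\|\sum\zeta_jc_je_j\|^p)^{1/p}\eqsim\|c\|_{\ell^q}$ for all real $c$, uniformly in $n$. For $q=2$, take them all equal and use Khintchine's inequality. For $q>2$, use the Maurey--Pisier theorem \cite{MP}, by which $X$ contains the spaces $\ell^q_n$ uniformly.

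The right-hand side of \eqref{eq:test} is then $\lesssim n^{1/q}$. Suppose that $\theta q\ge1$. For $x\in[\delta/4,\delta/2]$ and large $n$,
\[
\sum_j|g(x-s_j)|^q\gtrsim\sum_{1\le i\le n/4}(n/i)^{\theta q}\gtrsim n\log n .
\]
This contradicts \eqref{eq:test}. Hence $\theta<1/q_X$.
\end{proof}

\subsection{Dirichlet boundary conditions}
Fix a stationary Markov process and a measurable set $O\subset S$. We regard $L^p(O;X)$ as a subspace of $L^p(S;X)$.

A \emph{killing} on $O$ is a family of functions $m(s,t):\Omega\to[0,1]$, $s<t$, with the following properties.
\begin{itemize}
\item $m(s,t)$ is measurable for the completion of $\sigma(\xi_\tau:s\le\tau\le t)$, and it vanishes unless $\xi_s,\xi_t\in O$.
\item $m(s,t)=m(0,t-s)\circ\vartheta_s$, and $m(s,t)=m(s,\tau)m(\tau,t)$ for $s<\tau<t$.
\item $m(0,t)\to1$ almost everywhere on $\{\xi_0\in O\}$ as $t\downarrow0$.
\end{itemize}
For a right continuous process and an open set $O$, the Dirichlet condition corresponds to $m(s,t)=\one_{\{\xi_\tau\in O\text{ for all }\tau\in[s,t]\}}$. Nonnegative potentials give further examples. The killed semigroups
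\[
R_tu=e^{-tB}u=\pi(m(0,t)U_tJu),\qquad R_t^\sharp u=e^{-tB^\sharp}u=\pi(m(-t,0)U_{-t}Ju)
\]
are strongly continuous on $L^p(O;X)$ and are in duality. On scalar functions they are positive, and contractive on $L^1$ and $L^\infty$.

For $0\le\psi\in L^1(O)\cap L^p(O)$, Fatou's lemma gives $\int\psi\,R_t^\sharp\one\ud\mu=\|R_t\psi\|_1\to\|\psi\|_1$. Hence $R_t^\sharp\one\uparrow1$ on $O$ as $t\downarrow0$. In particular, the time reversal of a killing is a killing. For $0<a<1$ define weights on $O$ by
\[
w_a=1+\sum_{k\ge0}2^{ka}(1-R_{h_k}^\sharp\one),\qquad w_a^\sharp=1+\sum_{k\ge0}2^{ka}(1-R_{h_k}\one).
\]
For the Dirichlet condition, $w_a(x)\eqsim1+\E_x(\tau^{-a})$, where $\tau$ is the exit time from $O$ of the reversed process.

\begin{theorem}\label{thm:dirichlet}
Let $X$ be a Banach space, $1<p<\infty$ and $0<\theta<1$.
\begin{enumerate}
\item If $\theta<1/p$, then
\[
\Do(B^\theta)=\Do(A^\theta)\cap L^p(O,w_{\theta p};X),
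\]
with constants depending only on $p$ and $\theta$.
\item Let $\theta>1/p$, let $X$ be reflexive, and put $v=(w^\sharp_{(1-\theta)p'})^{1-p}$. The map $\Pi_Ou=(1+B)^{-1}\one_O(1+A)u$ extends boundedly from $\Do(A)$ to a map $\Do(A^\theta)\to\Do(B^\theta)$. Likewise $(1+B)^{-1}$ extends to a bounded map $L^p(O,v;X)\to\Do(B^\theta)$. Moreover,
\[
\Do(B^\theta)=\Pi_O\Do(A^\theta)+(1+B)^{-1}L^p(O,v;X).
\]
\end{enumerate}
If $X$ is UMD, these spaces equal $[L^p(O;X),\Do(B)]_\theta$.
\end{theorem}

For the Dirichlet condition, Dynkin's formula shows that $\Pi_Ou$ is $u$ minus the $(1+A)$-harmonic extension of its boundary values. The proof of the theorem needs two lemmas.

\begin{lemma}[Hardy inequality for killed semigroups]\label{lem:killedhardy}
If $\theta<1/p$, then $\|u\|_{L^p(O,w_{\theta p};X)}\lesssim\|u\|_{\Do(B^\theta)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:negpower} and positivity, we may assume that $u=(1+B)^{-\theta}f$ with a scalar $f\ge0$. Put $\delta_k=h_{k+1}$ and $\kappa_k=R^\sharp_{\delta_k}\one-R^\sharp_{2\delta_k}\one\ge0$. Since $1-R^\sharp_{h_k}\one=\sum_{l\ge k}\kappa_l$, we have $w_{\theta p}\lesssim1+\sum_k2^{k\theta p}\kappa_k$.

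The function $\gamma(t)=\|R_t(f^p)\|_1$ is decreasing, and $\gamma(0)=\|f\|_p^p$. By Jensen's inequality,
\[
\int_O(R_tf)^p\kappa_k\ud\mu\le\int_OR_t(f^p)\kappa_k\ud\mu=\gamma(t+\delta_k)-\gamma(t+2\delta_k).
\]
Substitute $t=s\delta_k$ in \eqref{eq:negpower} and apply Minkowski's inequality. This gives
\begin{equation}\label{eq:mink}
\Big(\sum_k2^{k\theta p}\int_Ou^p\kappa_k\ud\mu\Big)^{1/p}\lesssim\int_0^\infty s^{\theta-1}\Psi(s)^{1/p}\ud s ,
\end{equation}
where
\[
\Psi(s)=\sum_k\big[\gamma((s+1)\delta_k)-\gamma((s+2)\delta_k)\big].
\]
The intervals $((s+1)\delta_k,(s+2)\delta_k)$ are disjoint, so $\Psi\le\gamma(0)$. For $L\ge1$,
\begin{align*}
\int_L^{2L}\Psi(s)\ud s&=\sum_k\Big[\int_{L+1}^{L+2}\gamma(s\delta_k)\ud s-\int_{2L+1}^{2L+2}\gamma(s\delta_k)\ud s\Big]\\
&\le\sum_k\big[\gamma((L+1)\delta_k)-\gamma(2(L+1)\delta_k)\big]\le\gamma(0),
\end{align*}
because the last sum telescopes. So the interval $(0,1)$ contributes at most $C\|f\|_p$ to the right-hand side of \eqref{eq:mink}. By H\"older's inequality, $(L,2L)$ contributes at most $CL^{\theta-1/p}\|f\|_p$. Sum over $L=1,2,4,\dots$.
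\end{proof}

Since $\Do(B^\theta)$ is dense, the lemma also shows that $w_a$ is finite almost everywhere for $a<1$.

\begin{lemma}[Reversed Hardy inequality]\label{lem:reversed}
Let $\theta<1/p$ and $0\le u\in L^p(O,w_{\theta p})$. Then
\[
\Big\|\int_0^1(T_t-R_t)u\,\frac{dt}{t^{1+\theta}}\Big\|_{L^p(S)}\lesssim\|u\|_{L^p(O,w_{\theta p})}.
\]
\end{lemma}

\begin{proof}
Let $0\le\phi\in L^{p'}(S)$. By stationarity,
\[
\langle(T_t-R_t)u,\phi\rangle=\int_\Omega u(\xi_0)\,(1-m(-t,0))\,\phi(\xi_{-t})\ud Q .
\]
Put $b_k=1-m(-h_k,0)$, so that $1-m(-t,0)\le b_k$ for $t\le h_k$. Put also
\[
\phi^*=\sup_k2^k\int_0^{h_k}U_{-t}J\phi\ud t .
\]
The dominated ergodic theorem gives $\|\phi^*\|_{L^{p'}(\Omega)}\lesssim\|\phi\|_{p'}$. Splitting $(0,1)$ dyadically, we get
\[
\int_0^1\langle(T_t-R_t)u,\phi\rangle\frac{dt}{t^{1+\theta}}\lesssim\int_\Omega\phi^*\,u(\xi_0)\sum_k2^{k\theta}b_k\ud Q .
\]
We have $(\sum_k2^{k\theta}b_k)^p\lesssim\sum_k2^{k\theta p}b_k$. For $b_k\in\{0,1\}$ this is a property of geometric series. The general case follows from $b_k=\int_0^1\one_{\{b_k>s\}}\ud s$ and Jensen's inequality. Finally, $\pi b_k=1-R^\sharp_{h_k}\one$ on $O$. H\"older's inequality now bounds the last integral by $C\|\phi\|_{p'}\|u\|_{L^p(O,w_{\theta p})}$.
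\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dirichlet}]
(1): Let $u\in L^p(O,w_{\theta p};X)$. The operator $T_t-R_t$ is positive, so $\|(T_t-R_t)u\|_X\le(T_t-R_t)\|u\|_X$ pointwise. By Lemma \ref{lem:reversed} and dominated convergence, $\int_\delta^1(T_t-R_t)u\,t^{-1-\theta}\ud t$ converges in $L^p(S;X)$ as $\delta\downarrow0$. So the limit $\mathcal I_Au$ in \eqref{eq:BBW} exists if and only if $\mathcal I_Bu$ does, and then
\[
\|\mathcal I_Au-\mathcal I_Bu\|\lesssim\|u\|_{L^p(O,w_{\theta p};X)} .
\]
Together with Lemma \ref{lem:killedhardy}, this proves (1).

(2): Put $\sigma=1-\theta<1/p'$, and apply (1) to the reversed process with $p'$ and $X^*$. It shows that
\[
\Phi_1=(1+A^\sharp)^\sigma(1+B^\sharp)^{-\sigma},\qquad\Phi_2=(1+B^\sharp)^{-\sigma}
\]
define an isomorphic embedding
\[
(\Phi_1,\Phi_2):L^{p'}(O;X^*)\to L^{p'}(S;X^*)\times L^{p'}(O,w^\sharp_{\sigma p'};X^*).
\]
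Hence the adjoint maps $L^p(S;X)\times L^p(O,v;X)$ onto $L^p(O;X)$. For $u\in\Do(A)$ and $g\in L^p(O;X)$,
\[
(1+B)^{-\theta}\Phi_1^*(1+A)^\theta u=\Pi_Ou,\qquad(1+B)^{-\theta}\Phi_2^*g=(1+B)^{-1}g .
\]
Such $u$ are dense in $\Do(A^\theta)$, and such $g$ are dense in $L^p(O,v;X)$. These formulas therefore provide the two extensions, and surjectivity gives the asserted sum.

The last assertion holds because $R$ is a positive contraction semigroup; see Section \ref{sec:prel}.
\end{proof}

\begin{remark}
Theorem \ref{thm:dirichlet} applies, for example, to the heat operator on an arbitrary open subset of space-time, and to stable and kinetic Fokker--Planck operators on arbitrary open sets. The range in (1) cannot be enlarged. For uniform motion on $\R$ and $O=\R_+$, the function $\one_{\R_+}e^{-x}$ lies in $\Do(B)$, but not in $\Do(A^\theta)=H^{\theta,p}(\R)$ when $\theta\ge1/p$. We make no claim about $\Do(B^{1/p})$ in general.
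\end{remark}

\end{document}
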